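\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fe}{F^e_*}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

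\title[Global $F$-regularity and separable rational connectedness]
{Globally $F$-regular Fano varieties that are not separably rationally connected, in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic $p$, we construct globally $F$-regular Fano varieties of Picard number one that are not separably rationally connected. For odd $p$, their only singularities are isolated Gorenstein terminal toric points. For $p\geq 5$, we give further examples of dimension $p-1$. The obstruction is a logarithmic two-form that stays regular on every smooth variety dominating the example. We also show that the $F$-signature function constrains such forms: a non-zero logarithmic symbol of degree $r$ that is regular in codimension one forces the $F$-signature of every ample Cartier divisor to be at most $p^{-r}$.
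\end{abstract}
\maketitle

\section{Introduction}

For a local ring $R$ of prime characteristic, the \emph{$F$-signature} records what proportion of a high Frobenius pushforward of $R$ is free \cite{HL02,Tuc12}. It is positive precisely for strongly $F$-regular rings \cite{AL03}, which play the role of klt singularities in positive characteristic.

A projective variety is \emph{globally $F$-regular} when its section rings are strongly $F$-regular \cite{Smi00}. Lee and Pande assembled the $F$-signatures of these rings into a continuous function $s_X$ on the ample cone \cite{LP24}. Globally $F$-regular varieties are log Fano \cite{SS10}, and they avoid well-known pathologies of positive characteristic, such as the failure of vanishing theorems. It is therefore natural to expect them to share the geometry of complex log Fano varieties.

A basic feature of that geometry is rational connectedness \cite{Zha06,HM07}. In characteristic $p$, the notion that supports the deformation theory of rational curves, and forces differential forms to vanish, is \emph{separable} rational connectedness. Koll\'ar showed that mildly singular Fano varieties can fail to have this property \cite{Kol95}. This leads to the question: \emph{Does global $F$-regularity restore separable rational connectedness?}

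There is evidence for a positive answer. It holds for smooth threefolds in characteristic at least $11$ with a Mori contraction to a curve or a surface \cite[Theorem 0.2]{GLP15}. Globally $F$-regular varieties of any dimension are rationally chain connected \cite{JLR26}. Lehmann and Tanimoto conjecture a positive answer for smooth Fano varieties \cite[Conjecture 3.7]{LT26}.

We show that the answer is negative in every characteristic. Call a rational differential form on $X$ \emph{unramified} if its pullback to every smooth variety dominating $X$ is regular.

\begin{thm}\label{mainthm}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $r\geq2$. There is a globally $F$-regular Fano variety $X$ over $k$, of Picard number one, with the following properties.
\begin{enumerate}
\item[(a)] $X$ is not separably rationally connected.
\item[(b)] For $2\leq i\leq r$, there are at least $\binom ri$ linearly independent unramified $i$-forms on $X$.
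\item[(c)] If $p$ is odd, then $X$ is smooth outside a finite set. At each point of this set it is, \'etale locally, a Gorenstein terminal toric singularity $\mathbb A^n/\mu_p$.
\end{enumerate}
\end{thm}

Separable rational connectedness is a birational property, so it fails for every resolution of $X$ as well. The varieties of Theorem \ref{mainthm} have large dimension. If we do not ask for a description of the singularities, much smaller examples exist.

\begin{thm}\label{smallthm}
For every $p\geq5$, there is a globally $F$-regular Fano variety over $k$, of dimension $p-1$ and Picard number one, that is not separably rationally connected.
\end{thm}

In particular, there is a fourfold of this kind in characteristic five. Also, for $n\geq4$, any theorem asserting that globally $F$-regular $n$-folds are separably rationally connected must exclude all primes $5\leq p\leq n+1$. This follows by taking products with projective spaces.

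The $F$-signature function limits where the forms used in these proofs can occur.

\begin{thm}[Theorem \ref{signaturethm}]\label{signatureintro}
Let $X$ be a globally $F$-regular projective variety over $k$, and let $a_1,\dots,a_r\in k(X)^\times$. Suppose that $\dlog a_1\wedge\dots\wedge\dlog a_r$ is non-zero and regular on the smooth locus of $X$. Then $s_X(L)\leq p^{-r}$ for every ample Cartier divisor $L$.
\end{thm}

Our examples are singular, and the method cannot produce smooth ones (Remark \ref{singularrem}). So we do not settle the conjecture of Lehmann and Tanimoto. We show that it becomes false, in every odd characteristic, as soon as isolated Gorenstein terminal toric points are allowed.

The examples are quotients of complete intersections by $\mu_p^r$. Several ingredients are classical. Quotients of invariant complete intersections go back to Godeaux and Serre \cite{Ser58}. Differential forms as an obstruction to separable families of rational curves are central to \cite{Kol95}. Symbols that are unramified although their entries are ramified underlie the examples of Artin--Mumford and Colliot-Th\'el\`ene--Ojanguren \cite{AM72,CTO89}, and Bogomolov's description of Brauer groups of quotients \cite{Bog88}. The point here is that an infinitesimal version of this mechanism is compatible with global $F$-regularity. Theorem \ref{signatureintro} is an application of Carvajal-Rojas's transformation rule \cite{CR22}.

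In Section 3 we define the quotients and state two conditions on the weights of the action. Section 4 shows that one of them gives global $F$-regularity, and Section 5 shows that the other gives unramified forms. In Section 6 we find weights satisfying both, which proves Theorems \ref{mainthm} and \ref{smallthm}. Theorem \ref{signatureintro} is proved in Section 7.

\medskip

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. A \emph{Fano variety} is a normal projective variety whose anticanonical divisor is $\QQ$-Cartier and ample.

\section{Preliminaries}

\subsection{$F$-signature}
Let $(R,\fm)$ be a local ring essentially of finite type over $k$, with residue field $k$. Its $e$-th splitting ideal is
\[
I_e(R)=\{g\in R\mid \varphi(\Fe g)\in\fm \text{ for all }\varphi\in\Hom_R(\Fe R,R)\}.
\]
The length of $R/I_e(R)$ is the free rank of $\Fe R$.

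\begin{dfn}
The \emph{$F$-signature} of $R$ is $s(R)=\lim_{e\to\infty}p^{-e\dim R}\,\ell(R/I_e(R))$.
\end{dfn}

The limit exists and lies in $[0,1]$. More generally, let $R$ be a domain and $M$ a finite $R$-module. Then the free rank of $\Fe M$, divided by $p^{e\dim R}$, tends to $\operatorname{rank}(M)\,s(R)$ \cite[Theorem 4.11]{Tuc12}.

\subsection{Section rings}
For an ample Cartier divisor $L$ on a normal projective variety $X$, put $S(X,L)=\bigoplus_{m\geq0}H^0(X,\cO_X(mL))$. We write $s_X(L)$ for the $F$-signature of this ring at its homogeneous maximal ideal. When $X$ is globally $F$-regular, $s_X$ extends to a continuous function on the ample cone that is homogeneous of degree $-1$ \cite[Theorem 1.1]{LP24}.

\subsection{$F$-regularity}
A reduced $F$-finite ring $R$ is \emph{strongly $F$-regular} if every element outside the minimal primes is sent to $1$ by some $R$-linear map $\Fe R\to R$. Such rings are normal, and the property passes to subrings that are direct summands. For a finitely generated $\NN$-graded $k$-algebra with degree zero part $k$, it can be checked at the homogeneous maximal ideal. A projective variety is \emph{globally $F$-regular} if one, equivalently each, of its section rings is strongly $F$-regular \cite[Theorem 3.10]{Smi00}.

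\begin{thm}[\cite{AE05}]\label{splittingprime}
If a local ring $R$ as above is $F$-pure, that is, if $I_1(R)\neq R$, then $\bigcap_e I_e(R)$ is a prime ideal.
\end{thm}

\begin{thm}[\cite{Fed83}]\label{fedder}
Let $P$ be a polynomial ring over $k$, let $\fm$ be the ideal of the variables, and let $f_1,\dots,f_c\in\fm$ be a regular sequence. Put $f=f_1\cdots f_c$. Then the preimage in $P$ of $I_e\big(P_\fm/(f_1,\dots,f_c)\big)$ is $(\fm^{[p^e]}:f^{p^e-1})$.
\end{thm}

\subsection{Separable rational connectedness}

\begin{dfn}[{\cite[IV.3.2]{Kol96}}]\label{srcdfn}
A projective variety $X$ is \emph{separably rationally connected} if there are a variety $M$ and a morphism $u\colon M\times\PP^1\to X$ such that the induced morphism
\[
u^{(2)}\colon M\times\PP^1\times\PP^1\to X\times X
\]
is dominant and generically smooth.
\end{dfn}

\begin{dfn}
A form $\omega\in\Omega^i_{k(X)/k}$ is \emph{unramified} if $u^*\omega$ is regular on $W$ for every smooth variety $W$ and every dominant morphism $u\colon W\to X$.
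\end{dfn}

The next lemma is standard. We include the proof because $X$ may be singular.

\begin{lem}\label{obstruction}
On a separably rationally connected projective variety $X$, every unramified form of positive degree is zero.
\end{lem}

\begin{proof}
Let $\omega$ be an unramified $i$-form with $i>0$. Take $u$ as in Definition \ref{srcdfn}, and shrink $M$ so that it is smooth. Since $u$ is dominant,
\[
u^*\omega\in H^0(M\times\PP^1,\Omega^i)=H^0(M,\Omega^i).
\]
Hence $(u^{(2)})^*(\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega)=0$. Pullback along a dominant, generically smooth morphism is injective on rational forms, so $\mathrm{pr}_1^*\omega=\mathrm{pr}_2^*\omega$. The two sides lie in different K\"unneth summands. Thus $\omega=0$.
\end{proof}

\section{Definition of the quotients}

Fix $r\geq2$, and put $\Gamma=\FF_p^r$ and $G=\Spec k[\Gamma]=\mu_p^r$. Let $P=k[x_0,\dots,x_N]$ and $\fm=(x_0,\dots,x_N)$. Assign to each variable $x_i$ a \emph{weight} $\chi_i\in\Gamma$. This grades $P$ by $\Gamma$, which is the same as an action of $G$. The invariants are the elements of weight zero.

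Let $V\subset P$ be the span of the monomials of degree $p$ and weight zero. It contains every $x_i^p$, so it has no base points on $\PP^N$.

\begin{dfn}\label{quotientdfn}
Let $1\leq c\leq N-3$, and let $(f_1,\dots,f_c)$ be a general point of $V^c$. Set
\[
S=P/(f_1,\dots,f_c),\qquad Y=\Proj S,\qquad X=\Proj S^G .
\]
We write $\pi\colon Y\to X$ for the quotient morphism.
\end{dfn}

Since $V$ has no base points, $Y$ is a complete intersection of dimension $N-c$. Since $S^G$ contains all $p$-th powers, $\pi$ is a finite homeomorphism. The forms in $V$ descend to sections of an ample Cartier divisor $L_X$ on $X$ with $\pi^*\cO_X(L_X)=\cO_Y(p)$.

We consider two conditions on the weights.
\begin{enumerate}
\item[(H1)] For each $i$, there exist $g_1,\dots,g_c\in V$ with $x_i(g_1\cdots g_c)^{p-1}\notin\fm^{[p]}$.
\item[(H2)] Each affine hyperplane of $\Gamma$ contains $\chi_i$ for at most $c+1$ indices $i$.
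\end{enumerate}
These conditions pull in opposite directions. Comparing degrees in (H1) gives $cp<N+1$. Applying (H2) to $p$ parallel hyperplanes gives $N+1\leq(c+1)p$.

\begin{thm}\label{criterion}
Assume \textup{(H1)} and \textup{(H2)}. Then $X$ is a globally $F$-regular Fano variety of dimension $N-c$ and Picard number one. For $2\leq i\leq r$, it has at least $\binom ri$ linearly independent unramified $i$-forms. In particular, it is not separably rationally connected.
\end{thm}

\subsection{Informal sketch of the proof of Theorem \ref{criterion}}
\begin{itemize}
\item[Step 1:] Condition (H1) says that no variable lies in the splitting prime of $S$. We cannot conclude at once that $S$ is strongly $F$-regular, because $V$ defines an inseparable map and $Y$ can be singular away from the coordinate hyperplanes. Instead we descend the splitting prime to a quotient torus, where Bertini's theorem applies.
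\item[Step 2:] Since $Y$ is then a variety, $k(Y)$ is obtained from $k(X)$ by extracting $p$-th roots of $r$ functions $a_j$ with independent differentials.
\item[Step 3:] By (H2), the action of $G$ on $Y$ is free outside a finite set, where the stabilizers are isomorphic to $\mu_p$. At such a point we can arrange that all but one of the $a_j$ are units.
\item[Step 4:] These units are constant along any divisor contracted to the point. This cancels the one possible pole in a wedge product of two or more of the forms $\dlog a_j$.
\end{itemize}

\section{Global $F$-regularity of the quotients}

Let $\Lambda\subset\ZZ^{N+1}$ be the subgroup generated by the exponent vectors of the monomials in $V$. It contains $p\ZZ^{N+1}$. Consider the Laurent polynomial rings
\[
A=k[\Lambda]\subset B=k[\ZZ^{N+1}]=P[(x_0\cdots x_N)^{-1}].
\]

\begin{lem}\label{bertini}
The equations $f_1,\dots,f_c$ define a smooth subscheme of codimension $c$ in $\Spec A$.
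\end{lem}

\begin{proof}
Let $\Lambda_0\subset\Lambda$ be the subgroup of vectors of degree zero, so that $A=k[\Lambda_0][x_0^{\pm p}]$. The ratios of the monomials in $V$ generate $\Lambda_0$. Hence $V$ embeds the torus $\Spec k[\Lambda_0]$ as a locally closed subvariety of a projective space. The $f_j$ cut out general hyperplane sections of it, so Bertini's theorem applies.
\end{proof}

\begin{prop}\label{fregular}
Assume \textup{(H1)}. Then $S$ is a strongly $F$-regular domain in which every $x_i$ is non-zero. Consequently, $X$ and $Y$ are globally $F$-regular varieties.
\end{prop}

\begin{proof}
Put $f=f_1\cdots f_c$, $J_e=(\fm^{[p^e]}:f^{p^e-1})$ and $Q=\bigcap_eJ_e$. For each $i$, the condition in (H1) defines a non-empty open subset of $V^c$. Thus $x_i\notin J_1$ for all $i$. By Theorems \ref{fedder} and \ref{splittingprime}, the ring $S_\fm$ is $F$-pure, and $Q$ is a prime ideal containing the $f_j$ and no variable.

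We first check that
\begin{equation}\label{compatible}
f^{p-1}Q\subset Q^{[p]}.
\end{equation}
If $g\in Q$, then $gf^{p-1}(f^{p^e-1})^p\in\fm^{[p^{e+1}]}$ for all $e$. Flatness of Frobenius on $P$ gives $gf^{p-1}\in J_e^{[p]}$. Since $P$ is finite and free over $P^p$, we have $\bigcap_eJ_e^{[p]}=Q^{[p]}$. This proves \eqref{compatible}.

Now grade $P$ and $B$ by the group $\ZZ^{N+1}/\Lambda$. The element $f$ and the ideals $\fm^{[p^e]}$ are homogeneous, and hence so is $Q$. Each graded piece of $B$ is a free $A$-module generated by a unit. Therefore $QB=\fq B$, where $\fq=QB\cap A$ is a prime of $A$. By \eqref{compatible},
\[
f^{p-1}\fq\subset\fq^{[p]}B\cap A=\fq^{[p]}.
\]
By Lemma \ref{bertini}, the elements $f_1,\dots,f_c$ are part of a regular system of parameters of $A_\fq$. If this system had a further member $t$, then $(f_1\cdots f_c)^{p-1}t$ would not lie in $\fq^{[p]}A_\fq$. So $\fq$ has height $c$. As $B$ is finite and flat over $A$, the prime $Q$ also has height $c$.

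Thus $QS_\fm$ is a minimal prime of the reduced ring $S_\fm$. An element $g\in S_\fm$ outside $QS_\fm$ satisfies $\varphi(\Fe g)=1$ for some $e$ and some $S_\fm$-linear map $\varphi$. It is a non-zero-divisor, because $gh=0$ implies $h=\varphi(\Fe(gh^{p^e}))=0$. So $QS_\fm$ is the only minimal prime, and it is zero. This says that $S_\fm$ is a strongly $F$-regular domain, and the same follows for $S$.

The Veronese subrings of $S$ and $S^G$ are direct summands of $S$. Sufficiently divisible ones are section rings of $Y$ and $X$, respectively. The last assertion follows.
\end{proof}

\section{Extending logarithmic forms}

In this section we assume (H1) and (H2). For a non-empty subset $\Sigma\subset\{0,\dots,N\}$, let $\Gamma_\Sigma\subset\Gamma$ be the span of the differences $\chi_i-\chi_j$ with $i,j\in\Sigma$. The \emph{support} of a point of the scheme $X$ is the set of $i$ such that $x_i^p$ does not vanish there.

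\begin{lem}\label{strata}
There is a finite set $Z\subset X$ of closed points with the following property. Let $x\in X$ have support $\Sigma$. If $x\notin Z$, then $\Gamma_\Sigma=\Gamma$. If $x\in Z$, then $|\Sigma|=c+1$ and $\Gamma_\Sigma$ has codimension one in $\Gamma$.
\end{lem}

\begin{proof}
The points of $\PP^N$ with support $\Sigma$ form a torus of dimension $|\Sigma|-1$. Since $V$ has no base points, $Y$ misses this torus if $|\Sigma|\leq c$, and meets it in a finite set if $|\Sigma|=c+1$. By (H2), we have $\Gamma_\Sigma=\Gamma$ whenever $|\Sigma|\geq c+2$. Removing one index from $\Sigma$ lowers $\dim\Gamma_\Sigma$ by at most one. So $\Gamma_\Sigma$ has codimension at most one when $|\Sigma|=c+1$. Take $Z$ to be the set of points where $\Gamma_\Sigma\neq\Gamma$.
\end{proof}

Put $K=k(X)$. For each $\chi\in\Gamma$, choose a Laurent monomial $u_\chi$ of degree zero and weight $\chi$. This is possible because the differences $\chi_i-\chi_j$ span $\Gamma$. Define
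\[
a_\chi=u_\chi^p\in K^\times,\qquad \eta_\chi=\dlog a_\chi\in\Omega^1_{K/k}.
\]
Another choice of $u_\chi$ multiplies $a_\chi$ by the $p$-th power of an element of $K^\times$. So $\eta_\chi$ is independent of the choice, and it is additive in $\chi$.

If $x\in X$ has support $\Sigma$ and $\chi\in\Gamma_\Sigma$, we can choose $u_\chi$ to involve only the variables indexed by $\Sigma$. Then $a_\chi$ is a unit at $x$.

\begin{lem}\label{independent}
If $\theta_1,\dots,\theta_r$ is a basis of $\Gamma$, then $\eta_{\theta_1},\dots,\eta_{\theta_r}$ are linearly independent over $K$.
\end{lem}

\begin{proof}
By Proposition \ref{fregular}, $Y$ is a variety. Its function field is $\bigoplus_{\chi\in\Gamma}Ku_\chi$. This field has degree $p^r$ over $K$ and is generated by the $p$-th roots of $a_{\theta_1},\dots,a_{\theta_r}$. So these $r$ functions are $p$-independent. Since $k$ is perfect, their differentials are linearly independent.
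\end{proof}

\begin{prop}\label{unramified}
Every wedge product of at least two of the forms $\eta_\chi$ is unramified.
\end{prop}

\begin{proof}
Let $u\colon W\to X$ be dominant, with $W$ smooth. It suffices to check regularity at the generic point of each prime divisor $E\subset W$. Let $x\in X$ be the image of that point, and let $\Sigma$ be its support.

If $x\notin Z$, then every $a_\chi$ can be chosen to be a unit at $x$. So every $u^*\eta_\chi$ is regular along $E$.

Suppose that $x\in Z$. Choose a basis $\theta_1,\dots,\theta_r$ of $\Gamma$ whose first $r-1$ members span $\Gamma_\Sigma$. By multilinearity, it suffices to treat wedge products of distinct forms $\eta_{\theta_j}$. Let $t$ be a uniformizer of $\cO_{W,E}$. For $j<r$, choose $a_{\theta_j}$ to be a unit at $x$. Since $x$ is a closed point, we can write
\[
u^*a_{\theta_j}=\lambda_j(1+tg_j),\qquad \lambda_j\in k^\times,\quad g_j\in\cO_{W,E}.
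\]
Hence
\[
u^*\eta_{\theta_j}=\frac{g_j\,dt+t\,dg_j}{1+tg_j}\quad(j<r),
\qquad
u^*\eta_{\theta_r}=\nu\,\frac{dt}{t}+\beta,
\]
where $\nu\in\ZZ$ and $\beta$ is regular along $E$. The first $r-1$ forms are regular along $E$, and so is
\[
u^*\eta_{\theta_j}\wedge\frac{dt}{t}=\frac{dg_j\wedge dt}{1+tg_j}\qquad(j<r).
\]
A product of at least two distinct factors contains some $\eta_{\theta_j}$ with $j<r$. Its pullback is therefore regular along $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Global $F$-regularity is Proposition \ref{fregular}. Lemma \ref{independent} and Proposition \ref{unramified} give the unramified forms. By Lemma \ref{obstruction}, $X$ is not separably rationally connected.

The variety $Y$ is a complete intersection of dimension at least three, so $\Pic Y\cong\ZZ$ \cite[Expos\'e XII, Corollaire 3.7]{SGA2}. Since $\pi$ is finite and surjective, $X$ has Picard number one.

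Locally on $X\setminus Z$, we have $\pi_*\cO_Y=\bigoplus_\chi\cO_Xu_\chi$, with each $u_\chi$ a unit. So over $X\setminus Z$, the projection to weight zero generates $\mathcal{H}om(\pi_*\cO_Y,\cO_X)$ as a $\pi_*\cO_Y$-module. By duality for $\pi$, it follows that $K_Y\sim\pi^*K_X$. Adjunction gives $pK_Y\sim-(N+1-cp)\,\pi^*L_X$. Pushing forward, we get
\[
p^{r+1}K_X\sim-p^r(N+1-cp)\,L_X .
\]
Since $N+1>cp$ by (H1), $X$ is Fano.
\end{proof}

\begin{rem}\label{singularrem}
Away from $Z$, each $a_\chi$ is locally a unit times a $p$-th power. So $\operatorname{div}(a_\chi)=pD_\chi$ for a Weil divisor $D_\chi$. For $\chi\neq0$ this divisor is not principal, because $\eta_\chi\neq0$. On a globally $F$-regular projective variety, numerically trivial Cartier divisors are principal \cite[Theorem 3.4]{LP24}. Hence $D_\chi$ is not Cartier, and $X$ is singular.
\end{rem}

\section{Choosing the weights}

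\subsection{Equidistributed weights}
Let each element of $\Gamma$ be the weight of exactly $p^r$ variables, and put
\begin{equation}\label{largeweights}
N+1=p^{2r},\qquad c=p^{2r-1}-1,\qquad n=N-c=(p-1)(c+1).
\end{equation}

\begin{lem}\label{largeconditions}
The data \eqref{largeweights} satisfy \textup{(H1)} and \textup{(H2)}.
\end{lem}

\begin{proof}
An affine hyperplane of $\Gamma$ has $p^{r-1}$ elements, so it carries exactly $c+1$ variables. This gives (H2).

Partition the variables into $c+1$ blocks, each consisting of $p$ variables of the same weight. The product of the variables in a block lies in $V$. Given $i$, let $g_1,\dots,g_c$ be the products of the blocks that do not contain $x_i$. Then $x_i(g_1\cdots g_c)^{p-1}$ is a monomial with all exponents less than $p$. This gives (H1).
\end{proof}

\begin{prop}\label{singularities}
Let $p$ be odd, and use the data \eqref{largeweights}. Then $X\setminus Z$ is smooth. Near each point of $Z$, there is an \'etale morphism from $X$ to $\mathbb A^n/\mu_p$ sending that point to the origin. Here $\mu_p$ acts with each of the weights $1,\dots,p-1$ occurring $c+1$ times.
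\end{prop}

\begin{proof}
Taking $G$-invariants is exact, so $X$ is the zero scheme of $f_1,\dots,f_c$ in the toric variety $T=\Proj P^G$. We examine one torus orbit of $T$ at a time.

\emph{Local structure of $T$.} The character lattice of $T$ is
\[
M=\Big\{e\in\ZZ^{N+1}\ \Big|\ \sum e_i=0,\ \sum e_i\chi_i=0\Big\}.
\]
Fix a non-empty set of indices $\Sigma$ and an index $i_0\in\Sigma$, and put $\alpha_0=\chi_{i_0}$. Let $M_\Sigma\subset M$ consist of the vectors supported in $\Sigma$. The orbit of points with support $\Sigma$ is $O_\Sigma=\Spec k[M_\Sigma]$. The projection of $M$ to the coordinates outside $\Sigma$ has kernel $M_\Sigma$ and image
\[
M'=\Big\{(e_i)_{i\notin\Sigma}\ \Big|\ \sum_{i\notin\Sigma} e_i(\chi_i-\alpha_0)\in\Gamma_\Sigma\Big\}.
\]
A splitting of this projection identifies a neighborhood of $O_\Sigma$ in $T$ with
\begin{equation}\label{chart}
O_\Sigma\times\Spec k[M'\cap\NN^{N+1-|\Sigma|}].
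\end{equation}
If $\Gamma_\Sigma=\Gamma$, the second factor is an affine space with one coordinate for each $i\notin\Sigma$. If $\Gamma_\Sigma$ has codimension one, it is the quotient of an affine space by $\mu_p$, with weights $\chi_i-\alpha_0\in\Gamma/\Gamma_\Sigma$. We regard elements of $V$ as functions on \eqref{chart} by dividing them by $x_{i_0}^p$.

\emph{The monomials of $V$ along $O_\Sigma$.} Let $M^\circ\subset M_\Sigma$ be the subgroup generated by the monomials of $V$ that involve only variables indexed by $\Sigma$. Put $C=\{\chi_i\mid i\in\Sigma\}$. Adding up the exponents of variables of equal weight gives a surjection
\[
M_\Sigma\to M_C=\Big\{\sum_{\alpha\in C}e_\alpha[\alpha]\ \Big|\ \sum e_\alpha=0,\ \sum e_\alpha\alpha=0\Big\}.
\]
Its kernel is generated by the ratios $x_j/x_i$ with $i,j\in\Sigma$ and $\chi_i=\chi_j$. These lie in $M^\circ$, since $x_i^{p-1}x_j$ and $x_i^p$ belong to $V$. As $M_C$ has rank $|C|-1$, the group $M_\Sigma/M^\circ$ is generated by fewer than $p^r$ elements.

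For $\alpha,\beta\in C$, put $\gamma=3\alpha_0-\alpha-\beta$. If $y_\alpha,y_\beta,y_\gamma$ are any variables of these weights, then
\begin{equation}\label{testmonomial}
y_\alpha y_\beta y_\gamma\,x_{i_0}^{p-3}\in V .
\end{equation}
There are two cases.
\begin{enumerate}
\item[(i)] \emph{We have $\gamma\in C$ for all $\alpha,\beta\in C$.} Then $C-\alpha_0$ contains $0$ and is closed under $(v,w)\mapsto-v-w$, so it is a subgroup of $\Gamma$. Modulo the elements $[\alpha]+[\beta]+[\gamma]-3[\alpha_0]$, the map $\alpha-\alpha_0\mapsto[\alpha]-[\alpha_0]$ is additive. These elements therefore generate $M_C$. By \eqref{testmonomial}, we get $M^\circ=M_\Sigma$.
\item[(ii)] \emph{We have $\gamma\notin C$ for some $\alpha,\beta\in C$.} Then none of the $p^r$ variables of weight $\gamma$ is indexed by $\Sigma$. By \eqref{testmonomial}, each of them becomes an element of $V$ after multiplication by a monomial in the variables indexed by $\Sigma$.
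\end{enumerate}

\emph{Orbits with $\Gamma_\Sigma=\Gamma$.} Let $z\in O_\Sigma$ be a closed point. It is a smooth point of $T$. Let $1+\rho$ be the dimension of the image of $V$ in $\cO_{T,z}/\fm_z^2$.

The monomials in the variables indexed by $\Sigma$ contribute to $\rho$ the dimension of the image of $M^\circ$ in $M_\Sigma/pM_\Sigma$. In case (i), this is $\dim O_\Sigma$. In case (ii), it exceeds $\dim O_\Sigma-p^r$, and the monomials described in (ii) contribute $p^r$ further directions, conormal to $O_\Sigma$. So $\rho\geq\dim O_\Sigma$ in both cases.

The tuples in $V^c$ that vanish at $z$ and have dependent differentials there form a subset of codimension
\[
c+\max\{\rho-c+1,\,0\}\geq\rho+1>\dim O_\Sigma .
\]
Hence a general tuple defines a scheme that is smooth at all of its points in $O_\Sigma$.

\emph{Orbits meeting $Z$.} By Lemma \ref{strata}, we have $|\Sigma|=c+1$, and $C$ lies in an affine hyperplane. That hyperplane carries exactly $c+1$ variables, so $C$ is the whole hyperplane. We are in case (i), and $V$ embeds the $c$-dimensional torus $O_\Sigma$ in a projective space. By Bertini's theorem, $f_1,\dots,f_c$ cut out reduced points on $O_\Sigma$. By the Jacobian criterion, the projection of $X$ to the second factor of \eqref{chart} is \'etale at these points. Each of the $p-1$ other hyperplanes parallel to $C$ carries $c+1$ variables, which gives the stated weights.
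\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Use the data \eqref{largeweights}. Lemma \ref{largeconditions} and Theorem \ref{criterion} give everything except (c).

Let $p$ be odd. The singularity in Proposition \ref{singularities} is the toric variety of the positive orthant in the lattice
\[
\ZZ^n+\ZZ\cdot\tfrac1p(1,\dots,1,\,2,\dots,2,\,\dots,\,p-1,\dots,p-1).
\]
In each non-zero coset of $\ZZ^n$, the fractional parts of the coordinates add up to $n/2$, which is an integer greater than one. So the sum of the coordinates is an integral linear form. The only lattice points of the orthant where it equals one are the generators of the rays. Thus the singularity is Gorenstein and terminal, and (c) follows.
\end{proof}

\subsection{Weights on a conic}
Now let $p\geq5$, $r=2$, $c=1$ and $N=p$. Identify $\Gamma$ with the additive group of $\FF_{p^2}$. Take one variable $x_\chi$ of weight $\chi$ for each element of the group
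\[
C=\{\chi\in\FF_{p^2}\mid\chi^{p+1}=1\}.
\]

\begin{lem}\label{oddrelation}
For each $\chi_0\in C$, there is a sequence in $C$ of odd length $\tau\leq5$ with the following properties. Its sum is zero, no two of its terms are opposite, no element occurs more than twice, and $\chi_0$ occurs exactly once.
\end{lem}

\begin{proof}
The map $\chi\mapsto\chi+\chi^{-1}$ sends $C$ to $\FF_p$, with fibers $\{\chi,\chi^{-1}\}$. Its image $I$ has $(p+3)/2$ elements. So $I\cap(-1-I)$ has at least three elements, and one of them differs from $2$ and $-3$. This gives $\alpha,\beta\in C\setminus\{1\}$ with
\[
1+\alpha+\alpha^{-1}+\beta+\beta^{-1}=0 .
\]
An element could occur more than twice among these five terms only if $\alpha=\beta=-1$, which would force $p=3$.

Delete pairs of opposite terms for as long as possible. The length stays odd, so some element occurs exactly once. Multiplying the sequence by a suitable element of $C$ moves this element to $\chi_0$.
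\end{proof}

\begin{proof}[Proof of Theorem \ref{smallthm}]
By Theorem \ref{criterion}, it suffices to check (H1) and (H2). The norm of $\FF_{p^2}$ over $\FF_p$ is an anisotropic quadratic form. So it takes the value $1$ at most twice on each affine line, which is (H2).

To check (H1) for $x_{\chi_0}$, take a sequence as in Lemma \ref{oddrelation}. Let $m_+$ be the product of the corresponding variables, and let $m_-$ be the product for the opposite sequence. Both have degree $\tau$ and weight zero.

The set $C$ consists of $(p+1)/2$ pairs $j=\{\chi,-\chi\}$. Put $q_j=x_\chi x_{-\chi}$ and $j_0=\{\chi_0,-\chi_0\}$. Then
\[
m_+m_-=\prod_jq_j^{e_j},\qquad 0\leq e_j\leq2,\qquad e_{j_0}=1,\qquad\sum_je_j=\tau .
\]
Let $h=(p-1)/2$. The monomial $\prod_{j\neq j_0}q_j^{h(2-e_j)}$ is a product of
\[
h(p+1-\tau)-h=(p-1)\cdot\frac{p-\tau}{2}
\]
factors $q_j$. Write it as $w_1\cdots w_{p-1}$, where each $w_l$ is a product of $(p-\tau)/2$ of these factors. Set $m_l=m_+w_l$ for $l\leq h$, and $m_l=m_-w_l$ for $l>h$. Each $m_l$ lies in $V$, and
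\[
m:=m_1\cdots m_{p-1}=q_{j_0}^{\,h}\prod_{j\neq j_0}q_j^{\,p-1}.
\]

For $g\in V$, the coefficient of $m$ in $g^{p-1}$ is a polynomial in the coefficients of $g$. In this polynomial, the product of the coefficients of $m_1,\dots,m_{p-1}$ appears with a multinomial coefficient dividing $(p-1)!$. So the polynomial is non-zero, and $m$ occurs in $g^{p-1}$ for general $g$. Since $h+1\leq p-1$, we have $x_{\chi_0}m\notin\fm^{[p]}$. This proves (H1).
\end{proof}

\begin{eg}
Let $p=5$. The group $C$ is generated by an element $\zeta$ with $\zeta^2=\zeta-1$. In the basis $1,\zeta$, the weights of $x_0,\dots,x_5$ are
\[
(1,0),\quad(0,1),\quad(-1,1),\quad(-1,0),\quad(0,-1),\quad(1,-1).
\]
The space $V$ contains the fifth powers of the variables. It also contains the products of $x_0x_2x_4$ or $x_1x_3x_5$ with one of $x_0x_3$, $x_1x_4$, $x_2x_5$. Let $X$ be the quotient by $\mu_5^2$ of the quintic fourfold defined by a general element of $V$. Then $X$ is globally $F$-regular, and
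\[
\dlog\frac{x_1^5}{x_0^5}\wedge\dlog\frac{x_2^5}{x_0^5}
\]
is a non-zero unramified two-form on $X$.
\end{eg}

\section{Upper bounds for the $F$-signature function}

In the examples above, the forms come from a torsor in codimension one. An arbitrary regular symbol need not come with such a torsor. We show that on a globally $F$-regular variety it still defines a crepant cover, and that this cover multiplies the $F$-signature function by its degree.

\begin{thm}\label{signaturethm}
Let $X$ be a globally $F$-regular projective variety with function field $K$. Let $r\geq1$ and $a_1,\dots,a_r\in K^\times$. Suppose that $\omega=\dlog a_1\wedge\dots\wedge\dlog a_r$ is non-zero and regular on the smooth locus of $X$. Let $\pi\colon Y\to X$ be the normalization of $X$ in $K(a_1^{1/p},\dots,a_r^{1/p})$. Then $Y$ is globally $F$-regular, $K_Y\sim\pi^*K_X$, and
\[
s_Y(\pi^*L)=p^r\,s_X(L)
\]
for every real ample class $L$. In particular, $s_X(L)\leq p^{-r}$ if $L$ is an ample Cartier divisor.
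\end{thm}

\begin{proof}
Since $\omega\neq0$, the functions $a_j$ are $p$-independent, and $\pi$ has degree $p^r$. The Frobenius morphism of $X$ factors as $X\xrightarrow{g}Y\xrightarrow{\pi}X$. Here $g$ is the quotient by the foliation $\cF\subset T_X$ of derivations killing all the $a_j$.

The form $\omega$ is a section of the determinant of the conormal sheaf of $\cF$. So $K_\cF\sim K_X-D_\omega$, where $D_\omega\geq0$ is the divisor of zeros of $\omega$. The canonical bundle formula for the quotient by a foliation reads $g^*K_Y\sim K_X+(p-1)K_\cF$; see \cite{Eke87}. It gives
\begin{equation}\label{canonical}
g^*(K_Y-\pi^*K_X)\sim-(p-1)D_\omega .
\end{equation}

Restrict a Frobenius splitting of $X$ to $\pi_*\cO_Y\subset F_*\cO_X$. This gives an $\cO_X$-linear map $\sigma\colon\pi_*\cO_Y\to\cO_X$ with $\sigma(1)=1$. By duality, $\sigma$ corresponds to an effective divisor $D_\sigma\sim K_Y-\pi^*K_X$. By \eqref{canonical}, the effective divisor $g^*D_\sigma+(p-1)D_\omega$ is principal, so it is zero. Thus $D_\sigma=0$. In other words, $K_Y\sim\pi^*K_X$, and $\sigma$ generates $\mathcal{H}om(\pi_*\cO_Y,\cO_X)$ as a $\pi_*\cO_Y$-module.

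The remaining step is the transformation rule of \cite{CR22}, whose argument we recall. Let $L$ be an ample Cartier divisor. Let $(R,\fm)\subset(R',\fn)$ be the localizations of $S(X,L)\subset S(Y,\pi^*L)$ at their homogeneous maximal ideals. These are normal rings of dimension at least two, and $R'$ is a finite $R$-module of rank $p^r$. The induced map $\sigma\colon R'\to R$ generates $\Hom_R(R',R)$ on the punctured spectrum, and hence everywhere by reflexivity. Since it comes from a degree-preserving map, $\sigma(\fn)\subset\fm$.

It follows that $\varphi\mapsto\sigma\circ\varphi$ is a bijection from $\Hom_{R'}(\Fe R',R')$ to $\Hom_R(\Fe R',R)$. Using $\sigma(\fn)\subset\fm$ and $\sigma(1)=1$, we get
\[
I_e(R')=\{b\in R'\mid\psi(\Fe b)\in\fm\text{ for all }\psi\in\Hom_R(\Fe R',R)\}.
\]
So $\Fe R'$ has the same free rank over $R'$ as over $R$. Passing to the limit gives $s(R')=p^rs(R)$.

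This number is positive, so $R'$ is strongly $F$-regular by \cite{AL03}, and $Y$ is globally $F$-regular. It is also at most one, so $s_X(L)\leq p^{-r}$. The identity extends to all real ample classes by the homogeneity and continuity of $s_X$ and $s_Y$.
\end{proof}

For the varieties of Theorem \ref{criterion}, the cover in Theorem \ref{signaturethm} is the complete intersection $Y$. So their $F$-signature functions are exactly $p^{-r}$ times those of Fano complete intersections.

In all of our examples, the dimension is at least $p-1$. We do not know whether this restriction is necessary.

\begin{question}
Is every globally $F$-regular projective variety of dimension $n$ in characteristic $p>n+1$ separably rationally connected?
\end{question}

\end{document}
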